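# A tight logarithmic approximation for k-connected m-dominating sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $O(\log n)$-approximation for the minimum-cost $k$-connected $m$-dominating set problem, for all $m\ge k$. The hidden constant is independent of $k$ and $m$. The best previous ratio was $O(k\log n)$, and ours is optimal up to a constant factor unless P = NP. In unit disk graphs we obtain ratio $O(\log k)$, where the best previous ratio for $m=k$ was $O(k^{2/3}\log^2k)$. We also show that every $K$-connected graph has a random $k$-connected $k$-dominating set that contains each vertex with probability $O((k+\log n)/K)$. This bound is also tight.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices and nonnegative vertex costs $c$. A graph is *$k$-connected* if it has more than $k$ vertices and remains connected whenever fewer than $k$ vertices are deleted. A set $S\subseteq V$ is *$m$-dominating* if every vertex outside $S$ has at least $m$ neighbors in $S$. It is a *$(k,m)$-cds* if, in addition, $G[S]$ is $k$-connected.

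The problem $(k,m)$-CDS asks for a $(k,m)$-cds of minimum cost, denoted by $\mathrm{opt}$. It is the standard model of a fault-tolerant virtual backbone [7]. The positive integers $k$ and $m$ are part of the input, and we assume that the instance is feasible.

### Previous results

The following results concern $m\ge k$. We write $\Delta$ for the maximum degree.

*General graphs.* Guha and Khuller [11] gave ratio $O(\log n)$ for $k=m=1$, and Zhou et al. [22] gave $O(\log(\Delta+m))$ for $k=1$. For arbitrary $k$ and unit costs, Zhang et al. [21] gave $O(k\log\Delta)$. For arbitrary $k$ and arbitrary costs, Nutov gave $O(k^2\log n)$ [15] and then $O(k\log n)$ [16].

*Unit disk graphs.* Fukunaga [10] and Shi et al. [18] gave ratios polynomial in $k$. Nutov improved them to $O(k\log k)$ [15] and then to
$$\min\left\{\frac{m^2}{(m-k+1)^2},\,k^{2/3}\right\}\cdot O(\log^2k)$$
in [16]. For unit costs he obtained $\min\{m/(m-k+1),\sqrt k\}\cdot O(\log^2k)$.

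Thus for $m=k$ all these guarantees lose a power of $k$, even with unit costs. Belgi and Nutov [1] recently removed the dependence on $k$ for the $k$-connected *spanning* subgraph problem with *edge* costs. That result does not cover vertex costs, where one purchase provides arbitrarily many edges.

### New results

**Theorem 1.** For $m\ge k$, the problem $(k,m)$-CDS has a deterministic polynomial-time $O(\log n)$-approximation algorithm.

All hidden constants in our upper bounds are absolute. Two simple reductions in Section 6 show that both the ratio and the range of parameters are best possible. For every fixed $m\ge k$ the problem is $\Omega(\log n)$-hard to approximate. For every fixed $m<k$ it is $\Omega(\log^{2-\varepsilon}n)$-hard, under a standard complexity assumption.

**Theorem 2.** For $m\ge k$, the problem $(k,m)$-CDS has a polynomial-time $O(\log(k+1))$-approximation algorithm in unit disk graphs given with their geometric representation.

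**Theorem 3.** Let $G$ be $K$-connected and let $1\le k\le K$. There is a probability distribution on the $(k,k)$-cds's of $G$ under which every vertex is chosen with probability $O((k+\log n)/K)$.

For $k=1$, Theorem 3 is the fractional packing theorem of Censor-Hillel, Ghaffari and Kuhn [3]; see also [8]. For general $k$, the sampling and partition theorems of [4] give the weaker bounds $O(\sqrt{(k+\log n)/K})$ and $O(k\log^2n/K)$.

### Method

A $(k,k)$-cds is essentially a set that meets every vertex separator of $G$ at least $k$ times. If we raise this coverage one unit at a time, each unit may take $\log n$ greedy rounds. We show that $d$ units take only $O(d+\log n)$ rounds in total.

To do so, we bound the deficiencies of all separators by labels on the vertices, and we decrease an exponential potential of the labels. Each round works on all deficiency levels at once. The difficulty is that many nested levels may charge the same vertex of an optimal solution. Lemmas 11 and 12 show that the total charge can be kept within a constant factor of the cost of that vertex.

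We use several established ideas: greedy selection of spiders from Klein and Ravi [14], cores and their halo families as in Fakcharoenphol and Laekhanukit [9], and Nutov's idea [16] of buying neighbors of minimal deficient sets to make uncrossing possible.

## 2. Covering separators

For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$. Put
$$N[X]=X\cup N(X),\qquad X^*=V\setminus N[X],\qquad b_T(X)=|N(X)\cap T|.$$
Call $X$ a *side* if $X$ and $X^*$ are both nonempty. We always have $N(X^*)\subseteq N(X)$. If $X$ is a side, then so is $X^*$.

The following lemma reformulates a standard observation (cf. [10, 16]).

**Lemma 4.** A set $S$ with $|S|\ge k+1$ is a $(k,k)$-cds if and only if $b_S(X)\ge k$ for every side $X$.

*Proof.* Suppose that $S$ is $k$-dominating and that $b_S(X)<k$ for a side $X$. A vertex of $X\setminus S$ has at least $k$ neighbors in $S$, and they cannot all lie in $N(X)$. So $X$ meets $S$, and likewise $X^*$ meets $S$. Hence deleting $N(X)\cap S$ disconnects $G[S]$.

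Conversely, suppose the inequalities hold. Let $Z\subseteq S$ with $|Z|<k$, and let $X$ be a component of $G[S\setminus Z]$. Since $N(X)\cap S\subseteq Z$, the set $X$ is not a side, so $N[X]=V$. Thus $G[S\setminus Z]$ is connected, and every vertex outside $S$ has a neighbor in $S\setminus Z$. As this holds for every such $Z$, the set $S$ is a $(k,k)$-cds. ∎

For every $T\subseteq V$, the function $b=b_T$ satisfies the standard inequalities
$$b(X\cap Y)+b(X\cup Y)\le b(X)+b(Y),\tag{1}$$
$$b(X\cap Y^*)+b(X^*\cap Y)\le b(X)+b(Y),\tag{2}$$
$$b(X\cap Y)+b(X^*\cap Y^*)\le b(X)+b(Y).\tag{3}$$
In each case, a vertex counted on the left lies in $N(X)\cup N(Y)$, and a vertex counted twice lies in $N(X)\cap N(Y)$.

Given $A\subseteq W\subseteq V$, inequality (1) shows that $b$ has a unique smallest minimizer among the sets $X$ with $A\subseteq X\subseteq W$. A maximum-flow computation finds it, and the same holds for a weighted count of $N(X)$. We call this a *cut computation*.

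## 3. The augmentation theorem

**Theorem 5.** Let $0\le p<q\le K$ be integers and let $T,R\subseteq V$. Suppose that

- $b_T(X)\ge p$ for every side $X$;
- $R$ meets every side $X$ with $b_T(X)<q$;
- $x\in[0,1]^V$ satisfies $x(N(X))\ge K$ for every side $X$.

Then a deterministic polynomial-time algorithm, which need not know $x$, finds $T'\supseteq T$ such that $b_{T'}(X)\ge q$ for every side $X$ and
$$c(T'\setminus T)=O\big(q-p+\log(|R|+1)\big)\cdot\frac{c\cdot x}{K-q+1}.$$

We prove this in Section 4. First we derive its consequences.

**Corollary 6.** Suppose that $R$ meets every side $X$ with $b_T(X)<k$, and that $x\in[0,1]^V$ satisfies $x(N(X))\ge k$ for all sides. In polynomial time we can enlarge $T$ so that $b_T(X)\ge k$ for all sides, at cost $O(\log(k+1)+\log(|R|+1))\cdot(c\cdot x)$.

*Proof.* Put $d_0=k$ and $d_{i+1}=\lfloor d_i/2\rfloor$. While $d_i\ge1$, apply Theorem 5 with $K=k$, $p=k-d_i$ and $q=k-d_{i+1}$. Since $K-q+1>d_i/2$, this application costs
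$$O\big(1+\log(|R|+1)/d_i\big)\cdot(c\cdot x).$$
There are $O(\log(k+1))$ applications, and $\sum_i1/d_i\le2$. ∎

*Proof of Theorem 1.* Apply Corollary 6 with $T=\emptyset$ and $R=V$. By Lemma 4 we may take $x$ to be the indicator vector of an optimal solution, so the cost is $O(\log n)\,\mathrm{opt}$. Add the $k+1$ cheapest vertices, at cost at most $\mathrm{opt}$.

Finally, add an $m$-dominating set of cost $O(\log n)\,\mathrm{opt}$. To find one, we may assume $m\le n$. A set $S$ is $m$-dominating exactly when the monotone submodular function
$$\sum_{v\in V}\min\{m,\ m\cdot\mathbf 1_S(v)+|N(v)\cap S|\}$$
reaches its maximum $mn$. This integer-valued function is at most $2n$ on singletons, so the greedy algorithm has ratio at most $1+\ln(2n)$ [20].

By Lemma 4, the union of the three sets is a $(k,m)$-cds. ∎

*Proof of Theorem 3.* If $k>K/2$, choose $V$. Otherwise fix any costs $c$, and apply Theorem 5 with $T=\emptyset$, $R=V$, $p=0$, $q=k$ and $x\equiv1$. Add the $k+1$ cheapest vertices, which cost at most $(k+1)c(V)/n$. The result is a $(k,k)$-cds of cost $O((k+\log n)/K)\,c(V)$. Since $c$ was arbitrary, the minimax theorem gives the required distribution. ∎

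To see that Theorem 3 is tight, note that on a separator of size $K$ some vertex must be chosen with probability at least $k/K$. Moreover, for large $n$ and $K\le n/4$, there are $n$-vertex graphs of connectivity $K$ in which every fractional packing of connected dominating sets has size $O(1+K/\log n)$ [3]. In these graphs some vertex is chosen with probability $\Omega(\min\{1,(k+\log n)/K\})$.

## 4. Proof of Theorem 5

Throughout this section $T$ is the current set and $U=V\setminus T$. To *buy* a vertex of $U$ is to add it to $T$. The *deficiency* of a side $X$ is
$$\delta(X)=q-b_T(X),$$
and $X$ is *deficient* if $\delta(X)\ge1$. Deficiencies never increase.

Put $z=x/(K-q+1)$ and $\lambda=c\cdot z$. Since $x\le1$, at all times
$$z(N(X)\cap U)\ge1\quad\text{for every deficient side }X.\tag{4}$$
We will remove all deficient sides in $O(q-p+\log(|R|+1))$ rounds, each of cost $O(\lambda)$.

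### 4.1 Hitting a lattice of sides

Let $\mathcal H$ be a nonempty family of deficient sides that is closed under union and intersection, and whose members all contain a vertex $g$. Let $M$ be its largest member. For $u\in M$, let $C(u)$ be the smallest member containing $u$.

A *leg to $v\in U$* is a sequence $v_1,\dots,v_s$ of vertices of $M\cap U$, possibly empty, such that
$$v_{i+1}\in N[C(v_i)]\quad(0\le i\le s),\qquad\text{where }v_0=g\text{ and }v_{s+1}=v.$$
Its cost is $c(v_1)+\dots+c(v_s)$. Let $d(v)$ be the least cost of a leg to $v$, or $\infty$ if there is none. Given the sets $C(u)$, cheapest legs are found by a shortest-path computation.

For $t\ge0$, define the *ball*
$$X(t)=C(g)\cup\bigcup\{C(u):u\in M\cap U,\ d(u)+c(u)\le t\}.$$
It belongs to $\mathcal H$.

**Lemma 7.**

(a) If $v\in U\setminus M$, then $v$ together with any leg to $v$ meets $N(X)$ for every $X\in\mathcal H$.

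(b) If $v\in U\cap N[X(t)]$, then $d(v)\le t$. If $v\in U\cap M$ and $t\ge d(v)+c(v)$, then $v\in X(t)$.

(c) Some $v\in U\setminus M$ has $d(v)+c(v)\le\lambda$.

*Proof.* (a) Suppose $N(X)$ contains none of $v_1,\dots,v_{s+1}$. If $v_i\in X$ with $i\le s$, then $C(v_i)\subseteq X$, so $v_{i+1}\in N[X]$ and hence $v_{i+1}\in X$. Starting from $g\in X$, we obtain $v\in X\subseteq M$, a contradiction.

(b) If $v\in N[C(g)]$, then $d(v)=0$. Otherwise $v\in N[C(u)]$ for some $u\in M\cap U$ with $d(u)+c(u)\le t$, and we append $u$ to a cheapest leg to $u$. The second statement follows from the definition of the ball.

(c) Let $L\ge0$ be a finite lower bound on $d(v)+c(v)$ over $v\in U\setminus M$. Suppose $t<L$ and $v\in U\cap N(X(t))$. Then $d(v)\le t<d(v)+c(v)$, by (b) and the choice of $L$. Integrating (4) gives
$$L\le\int_0^Lz(N(X(t))\cap U)\,dt\le\sum_{v\in U}z_vc(v)\le\lambda.\qquad∎$$

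### 4.2 Labels and rounds

For a labeling $h:V\to\mathbb Z_{\ge0}$, write $h(X)=\max_{v\in X}h(v)$. Call $h$ *valid* if $\delta(X)\le h(X)$ for every side $X$. Define
$$D=\max_vh(v),\qquad\Psi=\Psi(h)=\sum_{v:\,h(v)\ge1}16^{h(v)}.$$
Initially we put $h=q-p$ on $R$ and $h=0$ elsewhere, which is valid. There are two kinds of round.

**Lemma 8.** Suppose that $h$ is valid, $D\ge1$, and at most seven vertices have label $D$. In polynomial time and at cost at most $42\lambda$, we can make the labeling $\min\{h,D-1\}$ valid.

*Proof.* If a side $X$ has deficiency $D$, then so does $X^*$, and both contain a vertex with label $D$. Consider in turn each of the at most 42 ordered pairs $(u,v)$ of distinct vertices with label $D$, and let
$$\mathcal H=\{X:u\in X,\ v\in X^*,\ \delta(X)=D\}.$$
No side has deficiency greater than $D$, so (1) shows that $\mathcal H$ is closed under union and intersection. The sets $C(\cdot)$ are found by cut computations. If $\mathcal H$ is nonempty, Lemma 7(a) and (c) let us buy a vertex in the neighborhood of every member at total cost at most $\lambda$. After all pairs are processed, no side has deficiency $D$. ∎

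**Lemma 9.** Suppose that $h$ is valid and some side is deficient. In polynomial time and at cost at most $121\lambda$, we can obtain a valid labeling $h'\le D$ with
$$\Psi(h')\le\tfrac34\Psi+16^D.$$

These two lemmas prove Theorem 5. While a deficient side exists, we have $D\ge1$, and we proceed as follows.

- If $\Psi<8\cdot16^D$, apply Lemma 8. This decreases $D$ and does not increase $\Psi$.
- Otherwise apply Lemma 9. This multiplies $\Psi$ by at most $7/8$ and does not increase $D$.

Initially $D\le q-p$ and $\Psi=|R|\,16^{q-p}$. So there are $O(q-p+\log(|R|+1))$ rounds.

### 4.3 Proof of Lemma 9

The round has four steps. The labeling $h$, and hence $D$ and $\Psi$, remain fixed until the last step. A vertex is *new* if it was bought in this round. Since $h$ was valid when the round began,
$$\text{if }X\text{ is a side with }\delta(X)=h(X),\text{ then }N(X)\text{ contains no new vertex.}\tag{5}$$

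**Step 1: buy a root.** Buy a cheapest vertex $r\in U$. By (4), $c(r)\le\lambda$.

For $j\ge1$, call a nonempty set $X$ *live at level $j$* if
$$r\in X^*\quad\text{and}\quad\delta(X)=h(X)=j.$$
This definition refers to the current $T$. As more vertices are bought, a set may cease to be live, but it cannot become live or change its level.

**Lemma 10.** Let $X$ and $Y$ be live at levels $i$ and $j$, respectively.

(a) If $X\cap Y\ne\emptyset$ and $i\le j$, then $X\cap Y$ is live at level $i$ and $X\cup Y$ is live at level $j$.

(b) If $X\cap Y^*$ and $X^*\cap Y$ are nonempty, then they are live at levels $i$ and $j$, respectively.

*Proof.* In each case the two sets are nonempty and avoid $N[r]$, so they are sides. Their values of $h$ are at most $i$ and $j$. By validity, so are their deficiencies. By (1) or (2), the deficiencies sum to at least $i+j$. Hence equality holds throughout. ∎

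Let $W_j=\{v\notin N[r]:h(v)\le j\}$. Every nonempty $X\subseteq W_j$ has $b_T(X)\ge q-j$, with equality exactly when $X$ is live at level $j$. So a cut computation finds the smallest live set of level $j$ that contains a given vertex and avoids a given set, or shows that there is none. This suffices to compute all the minimal sets used below.

**Step 2: appoint guards.** A *core of level $j$* is an inclusion-minimal set among those live at level $j$ just after Step 1. Give it weight $16^j$. By Lemma 10(a), the cores of level $j$ are pairwise disjoint. Each contains a vertex with label $j$. Hence the total weight of all cores is at most $\Psi$.

A core $C$ is *served* once we have bought a vertex of $N(C)$. While the unserved cores have total weight more than $\Psi/8$, buy a vertex that minimizes the ratio of its cost to the weight it newly serves. Averaging with respect to $z$ and using (4) shows that this ratio is at most $8\lambda/\Psi$. The step therefore costs at most $8\lambda$.

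Now each core $C$ of level $j$ appoints a *guard* of level $j$.

- If $C$ is served, it appoints a new vertex of $N(C)$. This guard is *fresh*.
- Otherwise it appoints any vertex of $C$. This guard is *stale*.

If a vertex is appointed several times, retain just one appointment of highest level. Write $\ell(g)$ for the level of a guard $g$, and $f(g)=16^{\ell(g)}$ for its weight. All guards together weigh at most $\Psi$, and the stale guards weigh at most $\Psi/8$. From now on,
$$\text{every live set of level }j\text{ contains a guard of level at least }j.\tag{6}$$
Indeed, such a set $X$ contains a core $C$ of level $j$. The vertex appointed by $C$ either lies in $C$ or is a new vertex of $N[X]$. In the second case it lies in $X$ by (5).

**Step 3: buy spiders.** The *halo* $\mathcal H_g$ of a fresh guard $g$ is the family of live sets of level $\ell(g)$ that contain no guard of level at least $\ell(g)$ other than $g$. By (6), all its members contain $g$. By Lemma 10(a), it is closed under union and intersection.

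For a nonempty halo, let $M_g$, $d_g$ and $X_g(t)$ be the objects defined in Section 4.1. Throughout this step, the halos, these objects and the set $U$ are *frozen at their values at the end of Step 2*.

Let $Q$ be a set of fresh guards with nonempty halos. A *spider* on $Q$ consists of a center $v\in U$, a nonempty set $I\subseteq\{g\in Q:v\notin M_g\}$, and a cheapest leg to $v$ in $\mathcal H_g$ for each $g\in I$. Its *density* is
$$\frac{c(v)+\sum_{g\in I}d_g(v)}{f(I)}.$$
By Lemma 7(a), once the spider is bought, no member of $\mathcal H_g$ is live for any $g\in I$. We can find a spider of minimum density by trying each center, sorting the eligible guards by $d_g(v)/f(g)$, and trying each prefix.

The following key estimate is proved in Section 4.4.

**Lemma 11.** Every nonempty set $Q$ of fresh guards with nonempty halos has a spider of density at most $14\lambda/f(Q)$.

Start with $Q$ equal to the set of all fresh guards with nonempty halos. While $f(Q)>\Psi/8$, buy a spider of minimum density and remove its set $I$ from $Q$. Each of these spiders has density at most $112\lambda/\Psi$, so the total cost is at most $112\lambda$.

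Call a guard *unfinished* if it is stale or remains in $Q$, and *finished* otherwise. The unfinished guards weigh at most $\Psi/4$. No member of the halo of a finished guard is still live.

**Step 4: relabel.** Let $\mathcal R_j$ be the family of sets that are now live at level $j$, contain no guard of level greater than $j$, and contain no unfinished guard of level $j$.

By (6), each member of $\mathcal R_j$ contains a finished guard of level $j$. It contains at least two, since otherwise it would belong to the halo of that guard. By Lemma 10(a), the minimal members of $\mathcal R_j$ are pairwise disjoint. Select one guard of level $j$ from each minimal member. Over all levels, the selected guards have at most half the weight of the finished guards.

Call a guard *kept* if it is selected or unfinished. The kept guards weigh at most
$$\tfrac12\left(\Psi+\tfrac14\Psi\right)=\tfrac58\Psi.$$
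Define $h'(v)$ to be the largest applicable value in the following list:

- $\max\{h(v)-1,0\}$;
- $\ell(v)-1$, if $v$ is a guard;
- $\ell(v)$, if $v$ is a kept guard;
- $D$, if $v=r$.

Then $h'\le D$, and
$$\Psi(h')\le\tfrac1{16}\Psi+\tfrac1{16}\Psi+\tfrac58\Psi+16^D=\tfrac34\Psi+16^D.$$

To check validity, let $X$ be a side with $\delta(X)=j\ge1$. If $h(X)>j$ or $r\in X$, then $h'(X)\ge j$. Otherwise $h(X)=j$, and (5) gives $r\in X^*$, so $X$ is live at level $j$. If $X$ contains a guard of level greater than $j$, or an unfinished guard of level $j$, then again $h'(X)\ge j$. In the remaining case $X\in\mathcal R_j$, so $X$ contains a selected guard of level $j$.

Thus $h'$ is valid. The round costs at most $(1+8+112)\lambda=121\lambda$. This proves Lemma 9, given Lemma 11. ∎

### 4.4 Proof of Lemma 11

Everything in this subsection refers to the state at the end of Step 2. We first show that as soon as a member of one halo meets a lower halo, it dominates all of that halo.

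**Lemma 12.** Let $g,g'\in Q$ be distinct, with $\ell(g')\le\ell(g)$. If $X\in\mathcal H_g$ meets $M_{g'}$, then
$$\ell(g')<\ell(g),\qquad M_{g'}\subsetneq M_g,\qquad M_{g'}\subseteq N[X].$$

*Proof.* Write $Y=M_{g'}$. The only guard of level at least $\ell(g')$ in $Y$ is $g'$. In particular, $g\notin Y$.

By Lemma 10(a), $X\cap Y$ is live at level $\ell(g')$. So it contains $g'$, by (6). Since $X\in\mathcal H_g$, this forces $\ell(g')<\ell(g)$.

By Lemma 10(a) again, $X\cup Y$ is live at level $\ell(g)$. Its only guard of level at least $\ell(g)$ is $g$, so it belongs to $\mathcal H_g$. Hence $Y\subsetneq M_g$.

Since $g$ is new, (5) gives $g\notin N(Y)$. Thus $g\in X\cap Y^*$. If $X^*\cap Y$ were nonempty, it would be live at level $\ell(g')$ by Lemma 10(b). But it is a subset of $Y$ that misses $g'$, which contradicts (6). Hence $Y\subseteq N[X]$. ∎

Taking $X=M_g$ shows that the sets $M_g$, for $g\in Q$, are distinct and form a laminar family, with levels strictly increasing along inclusions. Call $g'$ a *child* of $g$ if $M_g$ is the smallest of these sets that properly contains $M_{g'}$.

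Let $\tau\ge0$ be any finite lower bound on the densities of all spiders on $Q$. It suffices to prove $\tau\le14\lambda/f(Q)$. Put $\rho_g=\tau f(g)$. For every $v\in U$,
$$\sum_{g\in Q:\ v\notin M_g}\max\{\rho_g-d_g(v),0\}\le c(v).\tag{7}$$
Otherwise the guards with positive terms would form a spider of density less than $\tau$.

We will integrate (4) over the balls $X_g(t)$ with $t\le\rho_g$. To avoid charging a vertex from many nested levels, we omit a short interval around each time at which a ball reaches a child.

For a child $g'$ of $g$, let $t_{g'}$ be the first time $t$ at which $X_g(t)$ meets $M_{g'}$, if there is such a time. Let $A_g$ be obtained from $[0,\rho_g]$ by deleting the interval
$$[\,t_{g'}-\rho_{g'}/4,\ t_{g'}+\rho_{g'}/4\,]$$
for each child $g'$ for which $t_{g'}$ is defined. Each guard is a child of at most one guard. Writing $|\cdot|$ for length, we obtain
$$\sum_{g\in Q}|A_g|\ge\frac12\sum_{g\in Q}\rho_g=\frac{\tau f(Q)}2.\tag{8}$$

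For $v\in U$, define the *charge*
$$\mu_g(v)=\big|\{t\in A_g:v\in N(X_g(t))\}\big|.$$
We claim that
$$\sum_{g\in Q}\mu_g(v)\le7c(v).\tag{9}$$

By Lemma 7(b), $\mu_g(v)\le\max\{\rho_g-d_g(v),0\}$. So by (7), the guards with $v\notin M_g$ contribute at most $c(v)$ in total.

The guards with $v\in M_g$ form a chain $g_1,\dots,g_s$ in which each is a child of the next. If none has a positive charge, then (9) holds. Otherwise let $g=g_i$ be the last one with a positive charge. By Lemma 7(b), every $t$ with $v\in N(X_g(t))$ lies in the interval
$$J=[\,d_g(v),\ d_g(v)+c(v)\,].$$
Hence $\mu_g(v)\le c(v)$.

Suppose $i>1$, and put $g'=g_{i-1}$. By time $d_g(v)+c(v)$, the ball of $g$ contains $v$, which lies in $M_{g'}$. So $t_{g'}$ is defined and is at most $d_g(v)+c(v)$. On the other hand, Lemma 12 gives $v\in N[X_g(t_{g'})]$, so $d_g(v)\le t_{g'}$ by Lemma 7(b). Thus $t_{g'}\in J$.

Since $\mu_g(v)>0$, the interval $J$ also contains a point of $A_g$. That point is at distance more than $\rho_{g'}/4$ from $t_{g'}$. Therefore $\rho_{g'}<4c(v)$. The numbers $\rho_{g_a}$ grow by a factor of at least 16 at each step of the chain, so
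$$\sum_{a<i}\mu_{g_a}(v)\le\sum_{a<i}\rho_{g_a}\le\frac{16}{15}\rho_{g'}\le5c(v).$$
Adding the three contributions proves (9).

Finally, (8), (4) and (9) give
$$\frac{\tau f(Q)}2\le\sum_{g\in Q}\int_{A_g}z(N(X_g(t))\cap U)\,dt=\sum_{v\in U}z_v\sum_{g\in Q}\mu_g(v)\le7\lambda.$$
This proves Lemma 11, and completes the proofs of Theorems 5, 1 and 3. ∎

## 5. Unit disk graphs

We now prove Theorem 2. The vertices are points in the plane, adjacent when their distance is at most 1. Let $S^\circ$ be an optimal solution.

Fukunaga [10], using the rounding algorithm of Bansal and Pruhs [2], gave an $O(1)$-approximation for minimum-cost $m$-dominating set in unit disk graphs. Let $T_0$ be its output. If this subroutine is run in randomized form, our guarantee holds in expectation. All other steps are deterministic.

We will enlarge $T_0$ to a set $T$ with $b_T(X)\ge k$ for every side $X$, at cost $O(\log(k+1))\,\mathrm{opt}$. By Lemma 4, adding the $k+1$ cheapest vertices then gives a $(k,m)$-cds.

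We first cover the sides of small diameter. The remaining sides are large enough to be uncrossed, as in [6, 13, 16]. Covering small sides within regions of bounded overlap is also used in [1].

### 5.1 Sides of small diameter

Partition the plane into square cells of side $1/2$. The vertices of each cell form a clique. Form $R$ by choosing $k$ vertices of $T_0$ from each cell, or all of them if there are fewer than $k$.

Every side $X$ with $b_{T_0}(X)<k$ meets $R$. Indeed, $X$ contains a vertex $u\in T_0$, as in the proof of Lemma 4. If $u\notin R$, then the cell of $u$ contains $k$ vertices of $R$. All of them lie in $N[X]$, and they cannot all lie in $N(X)$.

The *window* of a nonempty cell is the set $W$ of vertices within distance 2 of the cell. We have $|R\cap N[W]|=O(k)$, and each vertex belongs to $N[W]$ for only $O(1)$ cells. If $N[W]=V$ for some window, then $|R|=O(k)$ and Corollary 6 finishes the proof. So assume that this does not happen. Then every nonempty subset of a window is a side of $G$.

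For each window $W$, form a graph $G_W$ from $G[N[W]]$ by adding a set $B$ of $k$ vertices of cost zero and making $N(W)\cup B$ a clique. Every nonempty subset of $W$ is a side of $G_W$, with the same neighborhood as in $G$. We check the hypotheses of Corollary 6 in $G_W$, with initial set $(T_0\cap N[W])\cup B$.

- If $X$ is a side of $G_W$, then $X$ or $X^*$ misses the clique and so lies in $W$. Hence $S^\circ\cap N[W]$ has at least $k$ vertices in the neighborhood of $X$.
- Suppose a side $X$ of $G_W$ has fewer than $k$ neighbors in the initial set. If $X\subseteq W$, it meets $R\cap W$. Otherwise its closed neighborhood contains $B$, so $X$ meets $B$. Thus all such sides meet the set $(R\cap W)\cup B$, which has size $O(k)$.

Corollary 6 therefore applies at cost $O(\log(k+1))\,c(S^\circ\cap N[W])$. Let $T$ consist of $T_0$ and all vertices of $G$ bought for the windows. The total added cost is $O(\log(k+1))\,\mathrm{opt}$.

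Now every nonempty subset of a window has at least $k$ neighbors in $T$. In particular, every single vertex does. A side $X$ with $b_T(X)<k$ lies in no window, so it contains two vertices at distance more than 2. Their neighborhoods are disjoint, which gives $|N[X]\cap T|\ge2k$. Consequently,
$$|X\cap T|>k\quad\text{for every side }X\text{ with }b_T(X)<k.\tag{10}$$
This property persists as $T$ grows.

### 5.2 The remaining sides

**Lemma 13.** Suppose that (10) holds and that $b_T(X)\ge j$ for all sides, where $0\le j<k$. In polynomial time we can raise this lower bound to $j+1$ at cost at most $20\,\mathrm{opt}/(k-j)$.

Applying the lemma for $j=0,\dots,k-1$ proves Theorem 2. Its proof uses the primal-dual method of Williamson et al. [19], with a witness count in the spirit of [5, 10].

*Proof.* Fix $T$ and $U=V\setminus T$. For $F\subseteq U$, let $\mathcal F(F)$ be the family of sides $X$ with $b_T(X)=j$ and $b_F(X)=0$. We seek $F$ with $\mathcal F(F)=\emptyset$.

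*Structure.* The family $\mathcal F(F)$ is closed under $X\mapsto X^*$. For members $X$ and $Y$, consider the two pairs of *opposite corners*
$$(X\cap Y,\ X^*\cap Y^*)\qquad\text{and}\qquad(X\cap Y^*,\ X^*\cap Y).$$
If both corners of a pair are nonempty, then both belong to $\mathcal F(F)$. This follows by applying (3) or (2) to $b_T$ and to $b_F$.

By (10), each of $X$ and $X^*$ meets $Y\cup Y^*$, and each of $Y$ and $Y^*$ meets $X\cup X^*$. So in at least one pair both corners are nonempty.

Call the minimal members of $\mathcal F(F)$ *active*. It follows that for every active set $C$ and every $Y\in\mathcal F(F)$,
$$C\subseteq Y\quad\text{or}\quad C\subseteq Y^*.\tag{11}$$
In particular, distinct active sets are disjoint and have no edges between them. A vertex of a unit disk graph has at most five pairwise nonadjacent neighbors, so it lies in $N(C)$ for at most five active sets $C$. The active sets can be found by cut computations.

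*Algorithm.* Start with $F=\emptyset$ and $y=0$, and maintain the constraints
$$\sum_{X:\,v\in N(X)}y_X\le c(v)\qquad(v\in U).$$
While active sets exist, raise $y_C$ at the same rate for all active $C$. Stop when the constraint of some vertex of $U$ in the neighborhood of an active set is tight, and add that vertex to $F$.

At the end, examine the vertices of $F$ in reverse order of insertion. Delete each one whose deletion leaves $\mathcal F(F)$ empty. Let $\widehat F$ be the resulting set.

*Counting.* Fix an iteration. Let $F$ be the set at its start, and let $\nu$ be the number of active sets. Let $L$ consist of the vertices $v\in\widehat F$ that lie in $N(C_v)$ for some active set $C_v$. Note that $L\cap F=\emptyset$. We show that $|L|\le4\nu$.

By reverse deletion, each $v\in L$ has a witness $X_v\in\mathcal F(F)$ with $N(X_v)\cap\widehat F=\{v\}$. Then $X_v^*$ is also a witness, so by (11) we may assume $C_v\subseteq X_v$. Let $P_v$ be the collection of active sets contained in $X_v$. All other active sets lie in $X_v^*$, and there is at least one of them. Consider distinct $u,v\in L$.

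First, $P_u\ne P_v$. Otherwise $X_u\cap X_v$ contains $C_u\cup C_v$, so its neighborhood contains both $u$ and $v$. The opposite corner $X_u^*\cap X_v^*$ is nonempty, so it belongs to $\mathcal F(F)$. By (3) for $b_{\widehat F}$, its neighborhood misses $\widehat F$. This contradicts $\mathcal F(\widehat F)=\emptyset$.

Second, the four corners of $X_u$ and $X_v$ cannot all be nonempty. Since $v\notin N(X_u)$, we can choose $Y_u\in\{X_u,X_u^*\}$ with $v\notin N[Y_u]$. Similarly choose $Y_v\in\{X_v,X_v^*\}$ with $u\notin N[Y_v]$. If all four corners were nonempty, then $Y_u\cap Y_v$ would belong to $\mathcal F(F)$. Its neighborhood lies in $N(X_u)\cup N(X_v)$ and contains neither $u$ nor $v$. So it misses $\widehat F$, which is again a contradiction.

Thus the $P_v$ are distinct and define pairwise noncrossing bipartitions of the $\nu$ active sets. The parts that avoid one fixed active set form a laminar family, so there are at most $2\nu$ such bipartitions. Each arises from at most two vertices of $L$. Hence $|L|\le4\nu$.

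*Cost.* In every iteration we therefore have $\sum_{C\text{ active}}|N(C)\cap\widehat F|\le20\nu$. Summing over the iterations gives
$$c(\widehat F)=\sum_Xy_X\,|N(X)\cap\widehat F|\le20\sum_Xy_X.$$
Whenever $y_X>0$, the set $N(X)$ contains at least $k-j$ vertices of $S^\circ\cap U$. The constraints on $y$ then give $(k-j)\sum_Xy_X\le\mathrm{opt}$. ∎

## 6. Lower bounds

**Proposition 14.** Fix positive integers $k$ and $m$.

(a) If $m\ge k$, then $(k,m)$-CDS is NP-hard to approximate within $\alpha\log n$, for some constant $\alpha>0$.

(b) If $m<k$, then for every $\varepsilon>0$ it has no polynomial-time $O(\log^{2-\varepsilon}n)$-approximation unless $\mathrm{NP}\subseteq\mathrm{ZTIME}(n^{\operatorname{polylog}n})$.

*Proof.* (a) Set Cover has this hardness [17]. Given an instance, form a clique consisting of one vertex of cost 1 for each set and a set $B$ of $m+1$ vertices of cost zero. For each element, add a vertex of prohibitive cost, adjacent to the sets containing it and to $m-1$ vertices of $B$.

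A solution that avoids the element vertices contains a set cover. Conversely, every set cover together with $B$ is a $(k,m)$-cds.

(b) Group Steiner Tree on rooted trees has this hardness [12]. Move the cost of each edge to its lower endpoint. Give the root cost zero, make it a group by itself, and attach to it a leaf of cost zero. Add a clique $B$ of $k-1$ vertices of cost zero, each adjacent to every tree vertex. For each group, add a vertex of prohibitive cost, adjacent to the members of the group and to $m-1$ vertices of $B$.

Every tree vertex has $k-1\ge m$ neighbors in $B$. So a subtree that has at least two vertices and meets every group forms, together with $B$, a $(k,m)$-cds. Conversely, let $S$ be a $(k,m)$-cds that avoids the group vertices. Then $S\setminus B$ is connected because $|B|<k$, and it meets every group because $S$ is $m$-dominating.

Both reductions preserve costs and have polynomial size. ∎

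Theorem 1 and Proposition 14(a) determine the approximability of $(k,m)$-CDS for $m\ge k$, as a function of $n$, up to a constant factor. We leave open whether $O(\log\Delta)$ is achievable in general graphs, and whether an absolute constant is achievable in unit disk graphs.
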